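\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aone}{[W]_{\mathrm{A}_1}}
\newcommand{\Ainf}{[W]_{\mathrm{A}_\infty^{\mathrm{sc}}}}

\title{Matrix weighted endpoint bounds without sparse operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weak $(1,1)$ inequalities of Cruz-Uribe,
Isralowitz, Moen, Pott and Rivera-R\'{\i}os for the Christ--Goldberg maximal
operator and for Calder\'on--Zygmund operators with a matrix $\mathrm{A}_1$
weight, with the same constant $\Aone\Ainf$. The proof consists of one lemma
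about Whitney cubes and a geometric series. The same lemma gives the
$L\log L$ estimate for commutators.
\end{abstract}

\maketitle

\section{Introduction}

This note is about endpoint inequalities in which the weight acts as a
multiplier. We begin with the scalar case. If $w\in A_1$, and $T$ is the
Hardy--Littlewood maximal operator $M$ or a Calder\'on--Zygmund operator
(CZO), then
\[
 |\{x\in\Rd: w(x)|T(w^{-1}f)(x)|>\lambda\}|
 \le \frac{C_w}{\lambda}\int_{\Rd}|f|\,dx .
\]
On the line, for $M$ and the Hilbert transform, this is due to Muckenhoupt
and Wheeden \cite{MW}. The general case is due to Cruz-Uribe, Martell and
P\'erez \cite{CMP}.

Now let $W$ be a matrix weight, that is, a locally integrable function on
$\Rd$ whose values are almost everywhere positive definite $n\times n$
matrices. Following Frazier and Roudenko \cite{FR}, write
$W\in\mathrm{A}_1$ if
\[
 \Aone=\operatorname*{ess\,sup}_{y\in\Rd}\ \sup_{Q\ni y}
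 \fint_Q|W(x)W^{-1}(y)|_{\mathrm{op}}\,dx<\infty .
\]
The scalar $A_\infty$ constant of $W$ is
\[
 \Ainf=\sup_{e\in\C^n\setminus\{0\}}[\,|W(\cdot)e|\,]_{A_\infty},
 \qquad\text{where}\quad
 [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q)\,dx .
\]
The Christ--Goldberg maximal operator \cite{CG,G} and the weighted form of a
CZO $T$ are
\[
 M_Wf(x)=\sup_{Q\ni x}\fint_Q|W(x)W^{-1}(y)f(y)|\,dy,
 \qquad T_Wf=W\,T(W^{-1}f).
\]
Our purpose is to give a simple proof of the following two theorems of
Cruz-Uribe, Isralowitz, Moen, Pott and Rivera-R\'{\i}os \cite{CIMPR}. As in
their paper, the kernel of $T$ need only satisfy a Dini condition.

\begin{theorem}\label{thm:max}
If $W\in\mathrm{A}_1$, $f\in L^1(\Rd,\C^n)$ and $\lambda>0$, then
\[
 |\{M_Wf>\lambda\}|\lesssim\frac{\Aone\Ainf}{\lambda}\,\|f\|_{L^1}.
\]
\end{theorem}

\begin{theorem}\label{thm:czo}
If $T$ is a CZO, $W\in\mathrm{A}_1$, $f\in L^1(\Rd,\C^n)$ and $\lambda>0$,
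then
\[
 |\{|T_Wf|>\lambda\}|\lesssim\frac{\Aone\Ainf}{\lambda}\,\|f\|_{L^1}.
\]
\end{theorem}

Both constants are at most $\Aone^2$. Lerner, Li, Ombrosi and
Rivera-R\'{\i}os \cite{LLOR1} showed that the exponent $2$ cannot be lowered.

The earlier proofs that we know have two stages. First the operator is
dominated by sparse operators whose coefficients involve reducing matrices.
For $T_W$ this rests on the convex body domination theorem of Nazarov,
Petermichl, Treil and Volberg \cite{NPTV}, and for $M_W$ on a separate
stopping time argument. Then the sparse operators are estimated, by combining
duality, two maximal inequalities and a Calder\'on--Zygmund decomposition.
This is the scheme of \cite{CIMPR} and \cite{CS}; a compact form of the second
stage is in \cite[Section~3]{LLOR2}. The scalar proof in \cite{NSS} also
starts from sparse domination.

Our proof invokes no domination theorem and has no second stage. We localize
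the operator to the Whitney cubes of an open set, and show that the measure of
this set can be halved at the cost of an error in $L^q$, where $q$ is the
reverse H\"older exponent. One threshold is used for all the cubes, and only
the total measure of the new set is controlled. Each error is therefore a sum
over disjoint cubes with a common coefficient, and its norm can be read off.
These norms form a geometric series of ratio $2^{-1/q'}$, whose sum is the
factor $\Ainf$. For Theorems~\ref{thm:max} and~\ref{thm:czo} we quote only two
scalar facts, both of which also underlie the proof in \cite{CIMPR}: the
unweighted weak $(1,1)$ inequalities and the sharp reverse H\"older
inequality.

\begin{remark}
The ingredients of the halving step have a history. Comparing
$T(h\chi_{3Q})$ with $T(h\chi_{3P})$ for $P\subset Q$ is the recursive step in
the sparse bounds of Lacey \cite{La} and Lerner \cite{Le}, and expanding $h$
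in a basis that depends on $Q$ comes from \cite{NPTV}. Nested Whitney
decompositions are used to build sparse families in \cite{CDPV}. Estimating
the tail of $T$ at a point just outside an open set goes back to the
good-$\lambda$ method of Coifman and Fefferman \cite{CF}, and prescribing
measures instead of heights to Bagby and Kurtz \cite{BK}. Our contribution is
the arrangement in which this one step gives the endpoint bounds directly.
\end{remark}

The argument also covers the third result of \cite{CIMPR}. For $b\in BMO$ let
\[
 C_{b,W}f=W\big(T(bW^{-1}f)-b\,T(W^{-1}f)\big),
 \qquad \Phi(t)=t\log(e+t).
\]

\begin{theorem}\label{thm:comm}
Let $T$ be a CZO, $W\in\mathrm{A}_1$ and $b\in BMO$, and put
\[
 B_W=\Aone\Ainf\big(\Ainf+\log(e+\Aone)\big).
\]
If $\Phi(|f|)\in L^1(\Rd)$ and $\lambda>0$, then
\[
 |\{|C_{b,W}f|>\lambda\}|\lesssim
 B_W\int_{\Rd}\Phi\Big(\frac{\|b\|_{BMO}|f|}{\lambda}\Big)\,dx .
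\]
\end{theorem}

\begin{remark}
The constant in \cite{CIMPR} is $\Aone\max\{\log(e+\Aone),\Ainf\}^2$, which is
at least $B_W/2$. The proof there normalizes $\|b\|_{BMO}=1$, and the
statement in the 2019 preprint has $\|b\|_{BMO}$ in front of the integral.
Theorem~\ref{thm:comm} implies that form when $\|b\|_{BMO}\le1$. That form
cannot hold for all $b$: replacing $(b,\lambda)$ by $(jb,j\lambda)$ and
letting $j\to\infty$ would give a weak $(1,1)$ bound for commutators, which is
false \cite{P}.
\end{remark}

Section~\ref{sec:prelim} collects the standard facts that we need.
Theorems~\ref{thm:max} and~\ref{thm:czo} are proved together in
Section~\ref{sec:main}, and Theorem~\ref{thm:comm} in Section~\ref{sec:comm}.

Cubes are half-open with sides parallel to the axes. The side length of $Q$ is
$\ell(Q)$, its concentric dilates are $aQ$, and the parent of a dyadic cube is
$\widehat Q$. We write $L^1_c$ for the integrable functions of compact
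support. Implicit constants depend only on $d$, the size of the matrices, and
$T$. In particular, they never depend on the weight or on a Lebesgue exponent.

\section{Preliminaries}\label{sec:prelim}

We start with the weight. Let $W\in\mathrm{A}_1$. Since
$|W(x)e|\le|W(x)W^{-1}(y)|_{\mathrm{op}}|W(y)e|$, we have
$\fint_Q|We|\le\Aone|W(y)e|$ for almost every $y\in Q$ and all $e\in\C^n$. In
particular $1\le\Ainf\le\Aone$. The sharp reverse H\"older inequality
\cite[Theorem~2.3]{HPR} states that a scalar weight $w$ satisfies
$\fint_Qw^r\le2(\fint_Qw)^r$ on every cube, provided that $r>1$ and
$r'\ge2^{d+1}[w]_{A_\infty}$. From now on define $r$ by
\[
 r'=2^{d+1}\Ainf .
\]
Then for every cube $Q$, almost every $y\in Q$ and all $e\in\C^n$,
\begin{equation}\label{eq:weight}
 \Big(\fint_Q|W(x)e|^r\,dx\Big)^{1/r}\le2\Aone|W(y)e| .
\end{equation}
The left side is a norm in $e$, so $W^{-1}$ is locally essentially bounded.

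In place of reducing matrices we use Auerbach's lemma.

\begin{lemma}\label{lem:basis}
For every norm $\rho$ on $\C^m$ there is a basis $e_1,\dots,e_m$ with
$\rho(e_i)\le1$ in which all coordinates of any vector $v$ have modulus at
most $\rho(v)$.
\end{lemma}

\begin{proof}
Maximize $|\det(e_1,\dots,e_m)|$ subject to $\rho(e_i)\le1$, and apply
Cramer's rule.
\end{proof}

Next, for an open set $\Omega$ of finite measure, let $\F(\Omega)$ be the
family of maximal dyadic cubes $Q$ with $5Q\subset\Omega$. These Whitney cubes
partition $\Omega$. If $\Omega'\subset\Omega$, then each cube of $\F(\Omega')$
lies in a cube of $\F(\Omega)$. For $Q\in\F(\Omega)$ we have $5Q\subset\Omega$
and $5\widehat Q\not\subset\Omega$, so in the $\ell^\infty$ metric
\begin{equation}\label{eq:dist}
 \ell(Q)\le\operatorname{dist}(y,\Omega^c)\le10\,\ell(Q),\qquad y\in3Q .
\end{equation}
For a given $y$ this leaves at most four values of $\ell(Q)$, and therefore
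\begin{equation}\label{eq:overlap}
 \sum_{Q\in\F(\Omega)}\chi_{3Q}\le4\cdot3^d .
\end{equation}

Finally we turn to the operators. A CZO is a bounded linear operator on
$L^2(\Rd)$ such that $Tg(x)=\int K(x,y)g(y)\,dy$ for compactly supported $g$
and almost every $x\notin\operatorname{supp}g$. Here
$|K(x,y)|\lesssim|x-y|^{-d}$, and
\[
 |K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|
 \le\omega\Big(\frac{|x-z|}{|y-z|}\Big)\frac1{|y-z|^d}
\]
when $|y-z|>2|x-z|$, for a modulus of continuity with
$\int_0^1\omega(t)\,dt/t<\infty$. Put
\[
 T^*g(z)=\sup_{R>0}\Big|\int_{|y-z|>R}K(z,y)g(y)\,dy\Big|,
 \qquad Ng=|Tg|+T^*g+Mg .
\]
(For Theorem~\ref{thm:max} take $T=0$.) It is classical that $T$, $T^*$ and
$M$ are of weak type $(1,1)$; see \cite[Chapter~I]{St} or
\cite[Appendix~A]{HRT}. Thus for scalar $g$ and $\alpha>0$,
\begin{equation}\label{eq:weak}
 |\{Ng>\alpha\}|\le C_1\alpha^{-1}\|g\|_{L^1}.
\end{equation}
By density the kernel representation holds for $g\in L^1_c$. We also need the
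usual tail estimate.

\begin{lemma}\label{lem:tail}
Let $S$ be $M$ or $T$, let $g\in L^1_c$, let $P$ be a dyadic cube, and let
$z\in5\widehat P$. Then $|S(g\chi_{(3P)^c})(x)|\lesssim Ng(z)$ for almost
every $x\in P$.
\end{lemma}

\begin{proof}
A cube that contains $x$ and meets $(3P)^c$ has side at least $\ell(P)$, so a
fixed dilate of it contains $z$. This settles the case $S=M$. For $S=T$, let
$D$ be the closed ball with center $z$ and radius $20\sqrt d\,\ell(P)$. It
contains $3P$, so $|T(g\chi_{(3P)^c})(x)|$ is at most
\[
 \int_{D\setminus3P}|K(x,y)g(y)|\,dy
 +\int_{D^c}|K(x,y)-K(z,y)||g(y)|\,dy+T^*g(z).
\]
The first term is $\lesssim Mg(z)$. Splitting $D^c$ into dyadic annuli, the
second is $\lesssim\sum_{j\ge1}\omega(2^{-j})Mg(z)\lesssim Mg(z)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:max} and \ref{thm:czo}}\label{sec:main}

So that it can be reused for commutators, we run the argument for a general
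matrix function $U$; in this section the reader may take $U=W$, $h=W^{-1}f$
and $q=r$. Fix $1<q<\infty$, a function $h\in L^1_c(\Rd,\C^m)$, and an almost
everywhere invertible $m\times m$ matrix function $U$ with entries in
$L^q_{\mathrm{loc}}$. According as $S=M$ or $S=T$, put
\[
 S^Uh(x)=\sup_{Q\ni x}\fint_Q|U(x)h(y)|\,dy
 \qquad\text{or}\qquad S^Uh(x)=|U(x)Th(x)| .
\]
In both cases $S^U$ is subadditive, and $S^U(ge)=|Ue|\,|Sg|$ for a scalar
function $g$ and a constant vector $e$. The localization of $S^Uh$ to an open
set $\Omega$ of finite measure is
\[
 F_\Omega=\sum_{Q\in\F(\Omega)}S^U(h\chi_{3Q})\,\chi_Q .
\]
To each cube attach the norm $\rho_Q(e)=(\fint_{3Q}|Ue|^q)^{1/q}$. Suppose
that $\Lambda:(0,\infty)\to(0,\infty)$ satisfies
\begin{equation}\label{eq:Lambda}
 \sum_{Q\in\F(\Omega)}\int_{3Q}\rho_Q(h(y))\,dy\le\Lambda(s)
 \qquad\text{whenever $\Omega$ is open and }|\Omega|\le s .
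\end{equation}
For Theorems~\ref{thm:max} and~\ref{thm:czo}, $\Lambda$ will be a constant.

\begin{lemma}\label{lem:half}
If $\Omega$ is open and $|\Omega|\le s$, then there are an open set $\Omega'$
and a function $G\ge0$ such that
\[
 |\Omega'|\le s/2,\qquad F_\Omega\le F_{\Omega'}+G\ \text{ a.e.},\qquad
 \|G\|_{L^q}\le C_0\,s^{-1/q'}\Lambda(s).
\]
The constant $C_0$ depends only on $d$, $m$ and $T$.
\end{lemma}

\begin{proof}
For each $Q\in\F(\Omega)$ apply Lemma~\ref{lem:basis} to $\rho_Q$, and write
\[
 h\chi_{3Q}=\sum_{i=1}^mg_i^Qe_i^Q,\qquad
 \rho_Q(e_i^Q)\le1,\qquad |g_i^Q|\le\rho_Q(h)\chi_{3Q}.
\]
Let $\alpha=4mC_1\Lambda(s)/s$. By \eqref{eq:weak} and \eqref{eq:Lambda}, the
set $\bigcup_{Q,i}\{z\in\Rd:Ng_i^Q(z)>\alpha\}$ has measure at most $s/4$.
Enclose it in an open set $O$ with $|O|\le s/2$, and let
$\Omega'=\Omega\cap O$.

We claim that for $Q\in\F(\Omega)$ and almost every $x\in Q$,
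\begin{equation}\label{eq:step}
 F_\Omega(x)\le F_{\Omega'}(x)+C\alpha\sum_{i=1}^m|U(x)e_i^Q| .
\end{equation}
If $x\notin\Omega'$, then $x\notin O$, so $|Sg_i^Q(x)|\le\alpha$ for all $i$
and \eqref{eq:step} follows by subadditivity. Otherwise $x$ lies in a cube
$P\in\F(\Omega')$, and $P\subset Q$. If $P=Q$, then
$F_\Omega(x)=F_{\Omega'}(x)$. If $P\ne Q$, then
$5\widehat P\subset5Q\subset\Omega$, while $5\widehat P\not\subset\Omega'$ by
the maximality of $P$. Hence $5\widehat P$ contains a point $z\notin O$, and
Lemma~\ref{lem:tail} gives $|S(g_i^Q\chi_{(3P)^c})(x)|\lesssim\alpha$. Now
\eqref{eq:step} follows by applying $S^U$ to
\[
 h\chi_{3Q}=h\chi_{3P}+\sum_{i=1}^mg_i^Q\chi_{(3P)^c}\,e_i^Q .
\]

So we may take $G=C\alpha\sum_i\sum_{Q\in\F(\Omega)}|Ue_i^Q|\chi_Q$. The cubes
are disjoint and $\int_Q|Ue_i^Q|^q\le|3Q|$, whence
$\|G\|_{L^q}\le C\alpha m(3^ds)^{1/q}\lesssim s^{-1/q'}\Lambda(s)$.
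\end{proof}

\begin{lemma}\label{lem:sum}
If $t>0$ and
$\displaystyle\lambda\ge\frac{C_0}{t}\sum_{k=1}^\infty2^{-k/q'}\Lambda(2^kt)$,
then $|\{S^Uh>\lambda\}|\le2t$.
\end{lemma}

\begin{proof}
Let $B$ be any ball containing the support of $h$. If $\Omega$ is a large
enough concentric open ball, then by \eqref{eq:dist} each $Q\in\F(\Omega)$
that meets $B$ has $\ell(Q)>\operatorname{diam}B$, and so $3Q\supset B$. Thus
$S^Uh=F_\Omega$ on $B$.

Choose $J\ge1$ with $|\Omega|\le2^Jt$, and apply Lemma~\ref{lem:half}
successively with $s=2^Jt,\dots,4t,2t$. We arrive at an open set $\Omega_0$
with $|\Omega_0|\le t$ such that $S^Uh\le F_{\Omega_0}+G$ almost everywhere on
$B$, where the sum $G$ of the errors satisfies
\[
 \|G\|_{L^q}\le C_0\sum_{k=1}^J(2^kt)^{-1/q'}\Lambda(2^kt)\le\lambda t^{1/q}.
\]
Since $F_{\Omega_0}$ vanishes outside $\Omega_0$, Chebyshev's inequality gives
\[
 |B\cap\{S^Uh>\lambda\}|\le|\Omega_0|+|\{G>\lambda\}|\le2t .
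\]
Now let $B$ increase to $\Rd$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:max} and \ref{thm:czo}]
First let $0\ne f\in L^1_c$. Take $U=W$, $q=r$ and $h=W^{-1}f\in L^1_c$, so
that $S^Uh$ is $M_Wf$ or $|T_Wf|$. By \eqref{eq:weight},
$\rho_Q(h(y))\le2\Aone|f(y)|$ for almost every $y\in3Q$. Hence, by
\eqref{eq:overlap}, condition \eqref{eq:Lambda} holds with the constant
\[
 \Lambda=8\cdot3^d\,\Aone\|f\|_{L^1}.
\]
Since $\sum_{k\ge1}2^{-k/r'}\le2r'$, Lemma~\ref{lem:sum} applies with
$t=2C_0r'\Lambda/\lambda$, and gives
\[
 |\{S^Uh>\lambda\}|\le\frac{4C_0r'\Lambda}{\lambda}
 \lesssim\frac{\Aone\Ainf}{\lambda}\,\|f\|_{L^1}.
\]

For general $f\in L^1$ let $f_j=f\chi_{\{|x|<j\}}$. Then $M_Wf_j$ increases to
$M_Wf$. By the estimate just proved, $T_Wf_j$ converges in measure, and as
usual its limit defines $T_Wf$. Both estimates pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:comm}}\label{sec:comm}

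We need two standard facts. By the John--Nirenberg inequality
\cite[Chapter~IV]{St}, there is $c=c(d)>0$ such that if $\|b\|_{BMO}=1$ and
$b_Q=\fint_Qb$, then
\begin{equation}\label{eq:JN}
 \fint_Qe^{2c|b-b_Q|}\,dx\lesssim1,\qquad
 \Big(\fint_Q|b-b_Q|^p\,dx\Big)^{1/p}\lesssim p\quad(1\le p<\infty).
\end{equation}
The second fact is a form of Young's inequality: for $u,v\ge0$ and
$\beta\ge e$,
\begin{equation}\label{eq:young}
 uv\le2\Phi(u)\log\beta+\beta^{-1}e^{2v}.
\end{equation}
Indeed, either $v\le\log(e+\beta u)\le2\log\beta\,\log(e+u)$, or else
$u\le\beta^{-1}e^v$.

\begin{proof}[Proof of Theorem \ref{thm:comm}]
By homogeneity assume that $\|b\|_{BMO}=\lambda=1$. By the limiting argument
used above, assume that $f$ has compact support, and let
$I=\int\Phi(|f|)\,dx\in(0,\infty)$. We use the block matrix device of
\cite{CIMPR,IPR}. Define $q$ by $q'=2r'$, so that
$\frac1q=\frac1r+\frac1{q'}$, and put
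\[
 U=\begin{pmatrix}W&-bW\\0&W\end{pmatrix},\qquad
 h=\begin{pmatrix}bW^{-1}f\\W^{-1}f\end{pmatrix},\qquad\text{so that}\quad
 U\,Th=\begin{pmatrix}C_{b,W}f\\T_Wf\end{pmatrix}.
\]
The entries of $U$ are in $L^q_{\mathrm{loc}}$ by H\"older's inequality, and
$h\in L^1_c$ by \eqref{eq:JN} and \eqref{eq:young}. Moreover,
\[
 |U(x)h(y)|\le\big(1+|b(x)-b_{3Q}|+|b(y)-b_{3Q}|\big)\,|W(x)W^{-1}(y)f(y)| .
\]
Take the $L^q$ average over $x\in3Q$. H\"older's inequality, \eqref{eq:weight}
and \eqref{eq:JN} give
\[
 \rho_Q(h(y))\lesssim\Aone\big(q'+|b(y)-b_{3Q}|\big)|f(y)|
 \qquad\text{for a.e. }y\in3Q .
\]
If $|\Omega|\le s$, use \eqref{eq:young} with $u=|f|$, $v=c|b-b_{3Q}|$ and
$\beta=e+s/I$. By \eqref{eq:overlap} and \eqref{eq:JN},
\[
 \sum_{Q\in\F(\Omega)}\int_{3Q}|b-b_{3Q}||f|\,dy
 \lesssim I\log\beta+\frac s\beta\lesssim I\log\beta .
\]
Since also $\|f\|_{L^1}\le I$, condition \eqref{eq:Lambda} holds with
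\[
 \Lambda(s)=C\Aone\,I\,\big(q'+\log(e+s/I)\big).
\]

Let $t=\kappa B_WI$, with $\kappa\ge e$ to be chosen. We have
$\sum_k2^{-k/q'}\lesssim q'$ and $\sum_kk2^{-k/q'}\lesssim(q')^2$. Also
$q'=2^{d+2}\Ainf$ and $0\le\log B_W\lesssim\log(e+\Aone)$. Therefore
\[
 \frac{C_0}t\sum_{k=1}^\infty2^{-k/q'}\Lambda(2^kt)
 \lesssim\frac{\Aone\,q'\big(q'+\log(\kappa B_W)\big)}{\kappa B_W}
 \lesssim\frac{\log\kappa}{\kappa}.
\]
Fix $\kappa=\kappa(d,n,T)$ so large that the left side is at most $1$. Then
Lemma~\ref{lem:sum} gives
\[
 |\{|C_{b,W}f|>1\}|\le|\{|U\,Th|>1\}|\le2\kappa B_WI . \qedhere
\]
\end{proof}

\end{document}
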